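\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ques}[Thm]{Question}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Positive entropy without distributional chaos in real-analytic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positive topological entropy implies distributional chaos of type 1 (DC1) for smooth surface diffeomorphisms, but not for general continuous maps. We show that the implication fails for real-analytic diffeomorphisms in every dimension at least three. The example is an explicit rational diffeomorphism of the three-torus. It has no DC1 pair, although an irregular set and an interval of level sets have positive entropy. It is modelled on a quasi-periodically forced H\'enon map tuned to the edge of the spectrum of the almost Mathieu operator. We also study Herman's volume-preserving analytic diffeomorphisms with positive entropy in dimension four. We prove that they are minimal for every irrational frequency, and that they have no DC1 pair when the underlying lattice is maximal and non-arithmetic.
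\end{abstract}

\keywords{Distributional chaos, Topological entropy, Irregular set and level set, Minimality, Real-analytic diffeomorphism}
\subjclass[2020]{37B05; 37B40; 37C45; 37C55; 37D45}
\maketitle

\section{Introduction}

Unless stated otherwise, $f$ is a homeomorphism of a compact metric space $(X,d)$. We write $\T=\R/\Z$ and $\N=\{0,1,2,\dots\}$. The Bowen entropy \cite{Bowen} of a set $Y\subseteq X$ is denoted by $h_{top}(f,Y)$.

\subsection{Entropy and Distributional Chaos}
Distributional chaos was introduced by Schweizer and Sm\'ital \cite{SS}. Its strongest form is the following.

\begin{Def}
Two points $p,q$ form a \emph{DC1 pair} if
\begin{itemize}
\item for every $t>0$, the set $\{n\in\N: d(f^np,f^nq)<t\}$ has upper density one;
\item for some $t_0>0$, the set $\{n\in\N: d(f^np,f^nq)\ge t_0\}$ has upper density one.
\end{itemize}
A set is \emph{DC1-scrambled} if any two distinct points of it form a DC1 pair.
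\end{Def}

How much chaos follows from positive entropy is a basic question of the subject. Positive entropy always gives Li--Yorke chaos \cite{BGKM}. It also gives the variant DC2, as Sm\'ital conjectured and Downarowicz proved \cite{Dow}. It does not always give DC1: there are counterexamples among subshifts \cite{Pik} and among continuous triangular maps of the square \cite{SmSt}.

For classical systems the known results point the other way. Positive entropy implies DC1 for interval maps \cite{SS}. By Katok's horseshoe theorem \cite{Katok}, it implies DC1 for $C^{1+\gamma}$ surface diffeomorphisms. In any dimension a non-atomic hyperbolic ergodic measure is enough, see \cite{Katok,HT}. One may therefore ask whether sufficient regularity restores the implication.

The test case is real analyticity. The $C^\infty$ category is very flexible: Lin and Tian \cite{LT} recently disproved Katok's intermediate entropy conjecture with $C^\infty$ diffeomorphisms that have an isolated minimal Cantor set of positive entropy. We expect that the symbolic counterexamples above can be realized in a similar way. Such constructions are localized, and nothing can be localized in the analytic category. To our knowledge, no analytic diffeomorphism was known to have positive entropy and no DC1 pair. We give examples, and determine the dimensions in which they exist.

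\subsection{DC1 in Irregular Sets and Level Sets}
For a continuous function $\varphi$ on $X$, the \emph{irregular set} $I_\varphi(f)$ consists of the points $z$ for which $\frac1n\sum_{i<n}\varphi(f^iz)$ diverges. The \emph{level set} $R_\varphi(c)$ consists of the points for which these averages converge to $c$. The entropy of these sets has been studied extensively, see for instance \cite{BS,TV}. We write $Rec$ for the set of recurrent points and $AP$ for the union of all minimal sets.

Chen and Tian \cite{CT} proved that, under the specification property, non-empty irregular sets, interior level sets and several classes of recurrent points contain uncountable DC1-scrambled sets. For later work see \cite{HT,Yu}. They point out that, because of \cite{Pik}, one should not expect to deduce this from entropy estimates. Our first theorem shows that the same is true for analytic maps.

Fix an irrational $\alpha$ and a number $\lambda>0$. Let
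\begin{equation}\label{eq:E}
E=\sup\sum_{n\in\Z}\Big(2\lambda\cos\big(2\pi(\theta+n\alpha)\big)\psi_n^2+2\psi_n\psi_{n+1}\Big),
\end{equation}
where the supremum is over all $\theta\in\T$ and all finitely supported real sequences with $\sum\psi_n^2=1$. This is the top of the spectrum of the almost Mathieu operator. Put
$$a(\theta)=E-2\lambda\cos2\pi\theta,\qquad A=4\lambda+2,\qquad \eps=10^{-8}A^{-2}.$$
Since $2\lambda\le E\le2\lambda+2$, we have $0\le a\le A$. Let $\PP=\R\cup\{\infty\}$ be the projective line. On the three-torus $\T\times\PP\times\PP$ define
\begin{equation}\label{eq:f}
f(\theta,x,y)=\Big(\theta+\alpha,\ \frac{a(\theta)x-x^2-(1+\eps x^2/100)\,y}{1+\eps x^2},\ x\Big).
\end{equation}

\begin{maintheorem}\label{thmA}
The map \eqref{eq:f} is a real-analytic diffeomorphism of the three-torus, and it has no DC1 pair. Given $0<h<\log2$, the following also hold for all sufficiently large $\lambda$.
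\begin{enumerate}
\item There are a continuous function $\varphi$ and a number $s>0$ such that $h_{top}(f,I_\varphi(f))>h$ and $h_{top}(f,R_\varphi(c))>0$ for every $c\in(0,s)$. In particular $h_{top}(f)>h$.
\item $AP$ is a union of five circles, and $Rec\setminus AP$ carries full topological entropy.
\end{enumerate}
\end{maintheorem}

The dimension cannot be lowered.

\begin{maincorollary}\label{corA}
Let $k\ge2$. Positive topological entropy implies the existence of a DC1 pair for all real-analytic diffeomorphisms of closed $k$-manifolds if and only if $k=2$.
\end{maincorollary}

Indeed, for $k=2$ some iterate has an invariant set conjugate to a full shift \cite{Katok}. That set contains an uncountable DC1-scrambled set \cite{OS}, which is also DC1-scrambled for the original map by uniform continuity. For $k\ge3$, take the product of \eqref{eq:f} with the identity of $\T^{k-3}$.

\subsection{DC1 in Minimal Systems}
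The map \eqref{eq:f} is dissipative and far from transitive. We next show that volume preservation and the strongest form of recurrence do not help either.

Let $G=SL(2,\R)$, let $\Gamma\subset G$ be a cocompact lattice, and let $\tau>1$. Write $O_\theta$ for the rotation of $\R^2$ by the angle $2\pi\theta$, and put $D=\operatorname{diag}(\tau,\tau^{-1})$. Herman \cite{Her81} introduced the diffeomorphism
\begin{equation}\label{eq:F}
F(\theta,x)=(\theta+\alpha,\ O_\theta Dx)
\end{equation}
of the closed four-manifold $\T\times G/\Gamma$. It is real-analytic, it preserves volume, and the volume has positive entropy. Herman proved that $F$ is minimal for $\alpha$ in a dense $G_\delta$ set.

Recall that the \emph{commensurator} of $\Gamma$ is the group of all $g\in G$ such that $\Gamma\cap g\Gamma g^{-1}$ has finite index in both $\Gamma$ and $g\Gamma g^{-1}$. Maximal non-arithmetic lattices are equal to their commensurators, see Section \ref{sec:hom}.

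\begin{maintheorem}\label{thmB}
Let $\alpha$ be any irrational number and let $\tau>1$.
\begin{enumerate}
\item $F$ is minimal for every cocompact lattice $\Gamma$.
\item If $\Gamma$ equals its commensurator, then any two points with the same first coordinate are proximal, and $F$ has no DC1 pair.
\end{enumerate}
\end{maintheorem}

We are not aware of an earlier proof of (1) for all irrational $\alpha$. The theorem has the following immediate consequence.

\begin{maincorollary}
There is a minimal, volume-preserving, real-analytic diffeomorphism of a closed four-manifold that has positive metric entropy and no DC1 pair.
\end{maincorollary}

The proof of Theorem \ref{thmB} starts from an exact cancellation along orbit segments that are symmetric about one point of the circle. Symmetric segments are used for a different purpose in \cite{JS}. Here they force every closed invariant set to contain a horocycle, after which the theorems of Hedlund and Ratner apply. The use of horocycles goes back to \cite{Her81}.

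\subsection{Pinching at the Edge of the Spectrum}
Theorem \ref{thmA} rests on a statement about the recurrence
\begin{equation}\label{eq:rec}
x_{n+1}+x_{n-1}=a(\theta+n\alpha)\,x_n-w(\theta+n\alpha,x_n,x_{n-1})\,x_n^2,\qquad n\in\Z.
\end{equation}
Here $B=100A$, and $w:\T\times[-B,B]^2\to[\frac12,2]$ is any continuous function. By a \emph{solution over $\theta$} we mean a sequence $x\in[-B,B]^{\Z}$ that satisfies \eqref{eq:rec}.

\begin{maintheorem}\label{thmC}
Let $\alpha$ be irrational.
\begin{enumerate}
\item All solutions are non-negative. If $x,x'$ are solutions over the same $\theta$, then
$$\inf_{n\in\Z}\,(x_n+x_{n-1}+x'_n+x'_{n-1})=0.$$
\item For every $s_0\in(0,1)$ there is $\lambda_0$, independent of $\alpha$ and $w$, with the following property. If $\lambda\ge\lambda_0$, there are $\theta\in\T$ and a set $S\subseteq\N$ of density $s>s_0$ such that every $P\subseteq S$ admits a solution $x$ over $\theta$ with
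$$\tfrac14A^{19/20}\le x_n\le2A\quad(n\in P),\qquad 0\le x_n\le A^{1/2}\quad(n\in\Z\setminus P).$$
\end{enumerate}
\end{maintheorem}

Part (1) says that any two solutions are squeezed towards zero at the same times. This excludes DC1. Part (2) says that a free binary choice nevertheless remains at most times, and this produces entropy.

Pinching is familiar from strange non-chaotic attractors \cite{GOPY,Kel}, and it occurs for projective Schr\"odinger cocycles at the edge of the spectrum \cite{Her83,Bje}. Those systems have zero entropy. The point here is that the edge of the spectrum pinches a whole horseshoe of an invertible map without destroying its entropy. Part (1) uses the classical ground state identity. Part (2) is a non-uniform version of the anti-integrable method \cite{AA}, combined with Herman's subharmonicity argument \cite{Her83}.

\section{Preliminaries}

\subsection{Distal Pairs}
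A pair $p,q$ is \emph{proximal} if $\liminf_{n\to\infty}d(f^np,f^nq)=0$, and \emph{asymptotic} if this distance tends to zero. A DC1 pair is proximal and not asymptotic. In a skew product over a rotation, proximal points have the same base coordinate. The following obstruction to DC1 is well known, compare \cite{Opr}.

\begin{Lem}\label{lem:distal}
Let $f$ be a homeomorphism of a metric space, and let $p,q$ have relatively compact forward orbits. If $p,q$ is a DC1 pair, or is not proximal, then the $\omega$-limit set of $(p,q)$ under $f\times f$ contains a pair $(p',q')$ with $\inf_{n\in\Z}d(f^np',f^nq')>0$.
\end{Lem}

\begin{proof}
In both cases there is $t_0>0$ such that $\{n:d(f^np,f^nq)\ge t_0\}$ has upper density one. This set contains intervals $[n_j-j,n_j+j]$ for all $j$. Any accumulation point of $(f^{n_j}p,f^{n_j}q)$ has the required property.
\end{proof}

\subsection{Entropy of Irregular Sets and Level Sets}
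Put $\mathsf H(p)=-p\log p-(1-p)\log(1-p)$.

\begin{Lem}\label{lem:entropy}
Let $\varphi$ be continuous and let $S\subseteq\N$ have density $s>0$. Suppose that for every $P\subseteq S$ there is $z_P\in X$ with $\varphi(f^nz_P)=1_P(n)$ for all $n\in\N$. Then
$$h_{top}(f,I_\varphi(f))\ge s\log2,\qquad h_{top}(f,R_\varphi(ps))\ge s\,\mathsf H(p)\quad(0<p<1).$$
\end{Lem}

\begin{proof}
By uniform continuity of $\varphi$, if $z_P$ and $z_{P'}$ lie in one Bowen ball of length $n$ and small radius, then $P$ and $P'$ agree on $[0,n)$. So for any family $\mathcal P$ of subsets of $S$, the entropy of $\{z_P:P\in\mathcal P\}$ is at least the Bowen entropy of $\mathcal P$ in the shift $\{0,1\}^\N$.

Choose $P$ at random, including each $n\in S$ independently with probability $p$. By the strong law of large numbers, almost surely $P$ has density $ps$ and its cylinder of length $n$ has probability $e^{-ns\mathsf H(p)+o(n)}$. The mass distribution principle gives the second inequality.

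For the first, fix $0<\kappa<\frac12$ and use the probabilities $\frac12+\kappa$ and $\frac12-\kappa$ alternately on rapidly growing blocks. Almost surely $P$ has no density, and its cylinders have probability $e^{-ns\mathsf H(1/2+\kappa)+o(n)}$. Apply the same principle and let $\kappa\to0$.
\end{proof}

\subsection{Horocycle Flows}\label{sec:hom}
Let $\Gamma\subset G=SL(2,\R)$ be a cocompact lattice, and let $U\subset G$ be a non-trivial one-parameter unipotent subgroup. We use the following classical results.
\begin{itemize}
\item[(H1)] Every $U$-orbit is dense in $G/\Gamma$ \cite{Hed}.
\item[(H2)] The action of $G$ on $G/\Gamma$ is mixing \cite{HM}. Hence, if $V\subseteq G/\Gamma$ is open and non-empty, then $gV\cap V\ne\emptyset$ for all $g$ outside a compact set.
\item[(H3)] For $z\in G/\Gamma\times G/\Gamma$, the closure of $\{(u,u)z:u\in U\}$ is an orbit $Hz$ of a closed connected subgroup $H\subseteq G\times G$ that contains $\{(u,u):u\in U\}$ \cite{Rat}.
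\item[(H4)] A non-arithmetic lattice has finite index in its commensurator \cite[Chapter IX]{Mar}.
\end{itemize}
By (H4), the commensurator of a non-arithmetic cocompact lattice is a cocompact lattice equal to its own commensurator. Such lattices exist, since only finitely many triangle groups are arithmetic \cite{Tak}.

\begin{Lem}\label{lem:graph}
Suppose that $\Gamma$ equals its commensurator. If the closure of $\{(ux,uy):u\in U\}$ does not meet the diagonal, then it equals $\{(x',u_0x'):x'\in G/\Gamma\}$ for some $u_0\in U$.
\end{Lem}

\begin{proof}
Write the closure as $H(x,y)$ using (H3). By (H1) it projects onto both factors, so the Lie algebra $\mathfrak h$ of $H$ projects onto both copies of $\mathfrak{sl}(2,\R)$. As the closure misses the diagonal, $H\ne G\times G$. Since $\mathfrak{sl}(2,\R)$ is simple, $\mathfrak h$ is then the graph of an automorphism $Y\mapsto cYc^{-1}$ with $c\in GL(2,\R)$. This automorphism fixes the generator of $U$, so $c$ is a scalar multiple of some $u_0\in U$. Thus $H=\{(g,u_0gu_0^{-1}):g\in G\}$.

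Write $x=g_1\Gamma$ and $u_0^{-1}y=g_2\Gamma$. The orbit $H(x,y)$ is compact, so the stabilizer $g_1\Gamma g_1^{-1}\cap g_2\Gamma g_2^{-1}$ is cocompact in $G$. Hence $g_1^{-1}g_2$ commensurates $\Gamma$, and so lies in $\Gamma$. Therefore $y=u_0x$ and $H(x,y)=\{(gx,u_0gx):g\in G\}$.
\end{proof}

\section{Proof of Theorem \ref{thmC}}

For $\theta\in\T$ write $a_n=a(\theta+n\alpha)$, and let $w_n$ be the value of $w$ in \eqref{eq:rec}. Define
$$(Lu)_n=a_nu_n-u_{n+1}-u_{n-1}.$$
Then \eqref{eq:rec} reads $(Lx)_n=w_nx_n^2$. For finitely supported $\psi$ put $Q_\theta(\psi)=\sum_n\psi_n(L\psi)_n$. The definition \eqref{eq:E} says exactly that
\begin{equation}\label{eq:edge}
\inf\Big\{Q_\theta(\psi):\ \theta\in\T,\ \sum\psi_n^2=1\Big\}=0.
\end{equation}
In particular $Q_\theta\ge0$. If $Q_\theta(\psi)=0$, then $\psi$ minimizes $Q_\theta$, so $L\psi=0$. A finitely supported solution of $L\psi=0$ vanishes. Hence
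\begin{equation}\label{eq:pos}
Q_\theta(\psi)>0\quad\text{for every finitely supported }\psi\ne0.
\end{equation}

\subsection{Proof of Item (1)}
For any sequence $u$ and any finitely supported $\chi$, expanding both sides gives
\begin{equation}\label{eq:ground}
Q_\theta(\chi u)=\sum_n\chi_n^2\,u_n(Lu)_n+\sum_nu_nu_{n+1}(\chi_{n+1}-\chi_n)^2.
\end{equation}

Let $x$ be a solution and put $u_n=\max\{-x_n,0\}$. If $u_n>0$, then $(Lu)_n\le-(Lx)_n\le-\frac12u_n^2$. So $u_n(Lu)_n\le-\frac12u_n^3$ for all $n$. Taking $\chi_n=\max\{1-|n|/k,0\}$ in \eqref{eq:ground} gives
$$\tfrac12\sum_n\chi_n^2u_n^3\le 2B^2/k.$$
Letting $k\to\infty$ we get $u=0$. Thus $x\ge0$.

Now let $x,x'$ be solutions over $\theta$, and put $u=x+x'$. Then $u\ge0$ and $(Lu)_n\ge\frac12(x_n^2+x_n'^2)\ge\frac14u_n^2$. Suppose that $u_n\ge c>0$ for all $n$. For finitely supported $\psi$, apply \eqref{eq:ground} with $\chi=\psi/u$:
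$$Q_\theta(\psi)\ge\sum_n\psi_n^2\,\frac{(Lu)_n}{u_n}\ge\frac c4\sum_n\psi_n^2.$$
Shifting $\psi$ gives the same bound at every phase $\theta+k\alpha$, and continuity extends it to every phase. This contradicts \eqref{eq:edge}. Hence $\inf u_n=0$. Finally, $Lu\ge0$ and $u\ge0$ give $u_{n-1}\le Au_n$, and (1) follows. \qed

\subsection{The Green Function}
We first construct a positive solution of the linear equation that grows on average.

\begin{Lem}\label{lem:riccati}
There is a Borel function $r:\T\to[A^{-1},A]$ with
$$r(\theta)+\frac1{r(\theta-\alpha)}=a(\theta)\quad\text{for all }\theta,\qquad \int_\T\log r\,d\theta\ge\log\lambda.$$
\end{Lem}

\begin{proof}
Let $\Delta_k(\theta)$ be the determinant of $L$ restricted to $\{0,\dots,k-1\}$, with $\Delta_0=1$. It is positive by \eqref{eq:pos}. Put $r^{(k)}(\theta)=\Delta_{k+1}(\theta-k\alpha)/\Delta_k(\theta-k\alpha)>0$. Expanding along the last row gives
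$$r^{(0)}=a,\qquad r^{(k+1)}(\theta)=a(\theta)-\frac1{r^{(k)}(\theta-\alpha)}.$$
By induction $r^{(k)}$ decreases in $k$. The positivity of $r^{(k+1)}$ shows that $r^{(k)}\ge A^{-1}$. So the limit $r$ takes values in $[A^{-1},A]$ and satisfies the equation.

With $z=e^{2\pi i\theta}$, the function $z^k\Delta_k$ is a polynomial in $z$ whose constant term has modulus $\lambda^k$. By Jensen's formula,
$$\log\lambda\le\frac1k\int\log\Delta_k\,d\theta=\frac1k\sum_{i=0}^{k-1}\int\log r^{(i)}\,d\theta.$$
The right side tends to $\int\log r\,d\theta$.
\end{proof}

Put $\eta=\frac1{20}$ and $\delta=1-\log_Ar\ge0$. Let $\Theta$ be the set of $\theta$ such that, for all $k\ge1$,
$$\sum_{i=0}^{k-1}\delta(\theta+i\alpha)\le\eta k\qquad\text{and}\qquad\sum_{i=1}^{k}\delta(\theta-i\alpha)\le\eta k.$$
By the maximal ergodic inequality and Lemma \ref{lem:riccati}, the Lebesgue measure $s$ of $\Theta$ satisfies
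$$1-s\le\frac2\eta\int\delta\,d\theta\le40\Big(1-\frac{\log\lambda}{\log(4\lambda+2)}\Big).$$
Take $\lambda$ so large that $s>s_0$ and $A\ge48^4$. By Birkhoff's theorem we can fix $\theta$ such that
$$S=\{j\in\N:\theta+j\alpha\in\Theta\}$$
has density $s$.

Define $\psi_0=1$ and $\psi_{n+1}=r(\theta+n\alpha)\psi_n$ for $n\in\Z$. Then $\psi>0$ and $L\psi=0$. For $j\in S$ and integers $m\le k$, the definition of $\Theta$ and the inequality $\delta\ge0$ give
\begin{equation}\label{eq:growth}
\psi_k/\psi_m\ge A^{(k-m)-\eta(|k-j|+|m-j|)}.
\end{equation}
Also, for $j\in S$,
\begin{equation}\label{eq:aj}
a_j\ge r(\theta+j\alpha)\ge A^{1-\eta}.
\end{equation}
Define
$$\mathcal G(n,m)=\psi_n\psi_m\sum_{k\ge\max\{n,m\}}\frac1{\psi_k\psi_{k+1}}.$$

\begin{Lem}\label{lem:green}
We have $L\,\mathcal G(\cdot,m)=1_{\{m\}}$. For all $n,m\in\Z$ and $j\in S$,
$$0<\mathcal G(n,m)\le2A^{-(1-\eta)-(1-3\eta)|n-m|+4\eta|m-j|}.$$
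\end{Lem}

\begin{proof}
Let $k\ge\max\{n,m\}$. Use \eqref{eq:growth} together with $|k-j|\le|n-j|+(k-n)$ and $|k+1-j|\le|m-j|+(k+1-m)$. This gives
$$\frac{\psi_n}{\psi_k}\cdot\frac{\psi_m}{\psi_{k+1}}\le A^{-(1-\eta)(2k+1-n-m)+2\eta(|n-j|+|m-j|)}.$$
The sum of the right side over $k$ is at most twice its first term, in which $2k+1-n-m=|n-m|+1$. Since $|n-j|\le|n-m|+|m-j|$, the bound follows.

The sequence $\phi_n=\psi_n\sum_{k\ge n}(\psi_k\psi_{k+1})^{-1}$ satisfies $\psi_{n+1}\phi_n-\psi_n\phi_{n+1}=1$, and hence $L\phi=0$. As $\mathcal G(n,m)=\psi_{\min\{n,m\}}\phi_{\max\{n,m\}}$, the first assertion follows.
\end{proof}

\subsection{Proof of Item (2)}
Assume first that $P\subseteq S$ is finite and non-empty, and let $\rho_n$ be the distance from $n$ to $P$. Let $\mathcal C\subset\R^\Z$ be the set of sequences with
$$\tfrac14A^{1-\eta}\le x_j\le2A\quad(j\in P),\qquad 0\le x_n\le A^{1-\rho_n/2}\quad(n\notin P).$$
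It is convex, and compact in the product topology. For $x\in\mathcal C$ put $N_m=w_mx_m^2$, so that $0\le N_m\le8A^{2-\rho_m}$. Define
$$(\Phi x)_n=\sum_m\mathcal G(n,m)N_m\quad(n\notin P),\qquad (\Phi x)_j=\frac1{w_j}\Big(a_j-\frac{x_{j-1}+x_{j+1}}{x_j}\Big)\quad(j\in P).$$

We check that $\Phi(\mathcal C)\subseteq\mathcal C$. For each $m$, apply Lemma \ref{lem:green} with a point $j\in P$ nearest to $m$. Using $|n-m|+\rho_m\ge\rho_n$, we get for every $n$
\begin{align*}
\sum_m\mathcal G(n,m)N_m&\le16\sum_mA^{1.05-0.85|n-m|-0.8\rho_m}\\
&\le16A^{1.05-0.8\rho_n}\sum_{k\in\Z}A^{-0.05|k|}\le48A^{1.05-0.8\rho_n}.
\end{align*}
If $n\notin P$, then $\rho_n\ge1$, and the last expression is at most $48A^{-1/4}A^{1-\rho_n/2}\le A^{1-\rho_n/2}$. If $j\in P$, then
$$0\le\frac{x_{j-1}+x_{j+1}}{x_j}\le16A^{\eta}\le\tfrac12A^{1-\eta}.$$
Together with \eqref{eq:aj} and $\frac12\le w_j\le2$, this gives $\frac14A^{1-\eta}\le(\Phi x)_j\le2A$.

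The map $\Phi$ is continuous by dominated convergence. By the Schauder--Tychonoff theorem it has a fixed point $x$. Put $v_n=x_n-\sum_m\mathcal G(n,m)N_m$. This sequence vanishes outside $P$, and $Lv=Lx-N$ by Lemma \ref{lem:green}. For $j\in P$, the equation $(\Phi x)_j=x_j$ says that $(Lx)_j=N_j$, that is, $(Lv)_j=0$. Hence $Q_\theta(v)=0$, and $v=0$ by \eqref{eq:pos}. Therefore $Lx=N$. So $x$ is a solution, and it satisfies the required bounds.

For $P=\emptyset$ take $x=0$. For infinite $P$ take an accumulation point of the solutions associated with $P\cap[0,k]$ as $k\to\infty$. \qed

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}

\subsection{Orbits of the Map \eqref{eq:f}}
The second coordinate of $f$ is $c(\theta,x)-\beta(x)y$, where
$$c(\theta,x)=\frac{a(\theta)x-x^2}{1+\eps x^2},\qquad\beta(x)=\frac{1+\eps x^2/100}{1+\eps x^2}.$$
Both functions are real-valued and analytic on $\T\times\PP$, and $\frac1{100}\le\beta\le1$. So $y\mapsto c-\beta y$ is an analytic family of M\"obius transformations of $\PP$. It follows that $f$ is an analytic diffeomorphism.

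We single out three disjoint compact sets:
$$Z_\infty=\{x=\infty\text{ or }y=\infty\},\qquad Z_1=\{\eps x,\eps y\in[-\tfrac98,-\tfrac78]\},\qquad Z_0=\{|x|,|y|\le B\}.$$

\begin{Lem}\label{lem:orbits}
Every forward orbit eventually stays in one of $Z_\infty$, $Z_1$, $Z_0$. If two orbits eventually stay in $Z_\infty$, or both eventually stay in $Z_1$, then they are asymptotic or not proximal. The minimal sets contained in $Z_\infty\cup Z_1$ form a union of four circles.
\end{Lem}

\begin{proof}
\textbf{Step 1: the set $Z_\infty$.} We have
$$f(\theta,x,\infty)=(\theta+\alpha,\infty,x),\qquad f(\theta,\infty,y)=(\theta+\alpha,-\eps^{-1}-y/100,\infty).$$
So $Z_\infty$ and its complement are invariant. On $Z_\infty$ the coordinates $(x,y)$ either equal $(\infty,\infty)$ forever, or converge to a single cycle of period two. Hence proximal pairs in $Z_\infty$ are asymptotic, and the minimal sets there form three circles.

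\textbf{Step 2: other orbits are bounded.} Write an orbit outside $Z_\infty$ as $(\theta+n\alpha,x_n,x_{n-1})$. Put $\xi_n=\eps x_n$ and $q_n=\xi_n^2/(\eps+\xi_n^2)$. Then
\begin{equation}\label{eq:xi}
\xi_{n+1}=-q_n+\frac{\eps a_n\xi_n}{\eps+\xi_n^2}-\Big(1-q_n+\frac{q_n}{100}\Big)\xi_{n-1}.
\end{equation}
The middle term has modulus at most $A\sqrt\eps/2<10^{-4}$. If $|\xi_n|\ge\frac14$, then $1-q_n\le16\eps$. Therefore
\begin{align}
|\xi_{n+1}|&\le2+|\xi_{n-1}|&&\text{for all }n,\label{eq:i}\\
|\xi_{n+1}+1|&\le\tfrac1{50}(1+|\xi_{n-1}|)&&\text{if }|\xi_n|\ge\tfrac14.\label{eq:ii}
\end{align}
We claim that
$$|\xi_{n+2}|\le4+\tfrac1{50}\max\{|\xi_n|,|\xi_{n-2}|\}.$$
If $|\xi_n|<\frac14$ this follows from \eqref{eq:i}, and if $|\xi_{n+1}|\ge\frac14$ it follows from \eqref{eq:ii}. In the remaining case $|\xi_n|\ge\frac14>|\xi_{n+1}|$, and \eqref{eq:ii} forces $|\xi_{n-1}|\ge\frac14$. Applying \eqref{eq:ii} one step earlier gives $|\xi_n|\le2+\frac1{50}|\xi_{n-2}|$, and \eqref{eq:i} proves the claim. Consequently $|\xi_n|\le5$ for all large $n$.

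\textbf{Step 3: the set $Z_1$.} Suppose that $|\xi_n|\ge\frac14$ for arbitrarily large $n$. By \eqref{eq:ii} and induction, $|\xi_n+1|\le\frac18$ from some time on. So the orbit eventually stays in $Z_1$.

The same inequality shows that $f(Z_1)\subseteq Z_1$. On $Z_1$, the partial derivatives of \eqref{eq:xi} with respect to $\xi_n$ and $\xi_{n-1}$ have modulus at most $\frac1{50}$. So $f^2$ contracts the fibres of $Z_1$ uniformly. Thus orbits in $Z_1$ over the same $\theta$ are asymptotic. Moreover $\bigcap_nf^n(Z_1)$ is the graph of a continuous function on $\T$, which is the fourth circle.

\textbf{Step 4: the set $Z_0$.} Suppose that $|\xi_n|<\frac14$ for all $n\ge n_0$. Assume that $|x_n|\ge B$ and $|x_{n-1}|\le2|x_n|$ for some $n>n_0$. Since $B=100A\ge200$, the numerator in \eqref{eq:f} has modulus at least
$$x_n^2-(A+2)|x_n|-x_n^2/400\ge0.9\,x_n^2.$$
The denominator is at most $|x_n|/200+|x_n|/4\le0.3\,|x_n|$. So $|x_{n+1}|\ge3|x_n|$, and the assumption holds again at $n+1$. Then $x_n$ is unbounded, a contradiction. Hence $|x_n|<\max\{B,|x_{n-1}|/2\}$ for all $n>n_0$, and the orbit eventually stays in $Z_0$.
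\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
The second coordinate of $f$ can be written as $a(\theta)x-wx^2-y$, where
$$w(\theta,x,y)=\frac{1+\eps a(\theta)x-0.99\,\eps y}{1+\eps x^2}.$$
On $Z_0$ we have $\frac12\le w\le2$. So the full orbits of $f$ contained in $Z_0$ correspond exactly to the solutions of \eqref{eq:rec}.

Suppose that $p,q$ is a DC1 pair. It is proximal and not asymptotic, so by Lemma \ref{lem:orbits} both orbits eventually stay in $Z_0$. Lemma \ref{lem:distal} gives two full orbits in $Z_0$, over the same $\theta$, that stay a definite distance apart. This contradicts Theorem \ref{thmC}(1). So $f$ has no DC1 pair.

For (1), apply Theorem \ref{thmC}(2) with $s_0=h/\log2$. Take a continuous $\varphi$ that equals $0$ where $|x|\le A^{1/2}$ and equals $1$ where $\frac14A^{19/20}\le x\le2A$. Lemma \ref{lem:entropy} gives both assertions.

For (2), Theorem \ref{thmC}(1) with $x=x'$ shows that every minimal set in $Z_0$ meets the invariant circle $\T\times\{(0,0)\}$, and so equals it. With Lemma \ref{lem:orbits} we get five circles. They have zero entropy, so every ergodic measure of positive entropy gives full measure to $Rec\setminus AP$. A set of full measure has Bowen entropy at least the entropy of the measure \cite{Bowen}. The variational principle completes the proof. \qed

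\subsection{Horocycles in Invariant Sets}
We turn to the map \eqref{eq:F}. Put $M(\theta)=O_\theta D$ and
$$M_n(\theta)=M(\theta+(n-1)\alpha)\cdots M(\theta).$$
By Herman's inequality \cite{Her81,Her83} and the subadditive ergodic theorem, for almost every $\theta$,
\begin{equation}\label{eq:herman}
\lim_{n\to\infty}\frac1n\log\|M_n(\theta)\|\ge\log\frac{\tau+\tau^{-1}}2>0.
\end{equation}

\begin{Lem}\label{lem:unbounded}
There are no $\theta\in\T$ and $v\in\R^2$ for which $(|M_n(\theta)v|)_{n\ge0}$ is bounded away from both $0$ and $\infty$. In particular $\sup_n\|M_n(\theta)\|=\infty$ for every $\theta$.
\end{Lem}

\begin{proof}
Suppose that such $\theta,v$ exist, and put $v_n=M_n(\theta)v$. At time $n$ use the oriented orthonormal basis with first vector $v_n/|v_n|$. In these bases $M(\theta+n\alpha)$ is triangular, with diagonal entries $(|v_{n+1}|/|v_n|)^{\pm1}$. Products of consecutive diagonal entries are bounded. Hence $\|M_k(\theta+n\alpha)\|\le Ck$ for all $n\ge0$ and $k\ge1$. By density the same bound holds on all of $\T$, contradicting \eqref{eq:herman}.

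The last statement follows because $\|g^{-1}\|=\|g\|$ for $g\in G$.
\end{proof}

\begin{Lem}\label{lem:cancel}
For $m\ge1$ let $\theta_m=\frac14-(m-1)\alpha$. Then $M_{2m}(\theta_m)=\pm O_{1/2+m\alpha}$.
\end{Lem}

\begin{proof}
We have $DO_{1/4}D=O_{1/4}$ and $O_{3/4}=-O_{1/4}$. The case $m=1$ is $M_2(\frac14)=O_{1/4+\alpha}DO_{1/4}D=O_{1/2+\alpha}$. By induction,
\begin{align*}
M_{2m+2}(\theta_{m+1})&=O_{1/4+(m+1)\alpha}\,D\,M_{2m}(\theta_m)\,O_{1/4-m\alpha}\,D\\
&=\pm O_{1/4+(m+1)\alpha}\,DO_{3/4}D=\mp O_{1/2+(m+1)\alpha}.\qedhere
\end{align*}
\end{proof}

\begin{Prop}\label{prop:horo}
Let $G$ act continuously on a compact metric space $W$. Let $K\subseteq\T\times W$ be a non-empty compact set that is mapped onto itself by $(\theta,z)\mapsto(\theta+\alpha,M(\theta)z)$. Then some fibre $K_\theta=\{z:(\theta,z)\in K\}$ contains an orbit of a non-trivial one-parameter unipotent subgroup.
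\end{Prop}

\begin{proof}
All fibres are non-empty, and $K_{\theta+n\alpha}=M_n(\theta)K_\theta$. The map $\theta\mapsto K_\theta$ is upper semicontinuous. So it is continuous for the Hausdorff metric at all points of a residual set \cite{Fort}. Choose $\theta^*$ such that $\theta^*$ and $\theta^{**}=\frac12+2\alpha-\theta^*$ are both continuity points. Let
$$\Sigma=\{g\in G:gK_{\theta^*}=K_{\theta^*}\},$$
a closed subgroup of $G$.

\textbf{Step 1: for each $t\in(0,1)$ there is $g\in\Sigma$ with $\|g-I\|=t$ and $|\tr g|\le2$.}
Let $m\to\infty$ along a sequence for which $\theta_m\to\theta^*$. Then
$$\theta_m+2m\alpha=\tfrac12+2\alpha-\theta_m\to\theta^{**}.$$
By Lemma \ref{lem:cancel} we may assume that the rotations $M_{2m}(\theta_m)$ converge to a rotation $O$. Put
$$C_m(\delta)=M_{2m}(\theta_m)^{-1}M_{2m}(\theta_m+\delta).$$
Let $\delta_m$ be the least $\delta>0$ with $\|C_m(\delta)-I\|=t$, or $\infty$ if there is none. On $[\theta_m,\theta_m+\delta_m)$ we have $\|M_{2m}\|\le2$. By \eqref{eq:herman}, the measure of $\{\theta:\|M_{2m}(\theta)\|\le2\}$ tends to zero. Hence $\delta_m\to0$.

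For $v\ne0$, the argument of $M_n(\theta)v$ is strictly increasing in $\theta$. This follows by induction on $n$, because $D$ preserves orientation. So the argument of $C_m(\delta)v$ is strictly increasing in $\delta$. On $[0,\delta_m]$ it changes by less than $\pi/2$, since $\|C_m(\delta)-I\|<1$ there. Thus $C_m(\delta_m)$ has no real eigenvector, and $|\tr C_m(\delta_m)|<2$.

Pass to a subsequence with $C_m(\delta_m)\to g$. Then $\|g-I\|=t$ and $|\tr g|\le2$. Now take limits in
$$K_{\theta_m+2m\alpha+\delta}=M_{2m}(\theta_m)\,C_m(\delta)\,K_{\theta_m+\delta},$$
first with $\delta=0$ and then with $\delta=\delta_m$. By continuity at $\theta^*$ and $\theta^{**}$ we obtain
$$K_{\theta^{**}}=OK_{\theta^*}\qquad\text{and}\qquad K_{\theta^{**}}=OgK_{\theta^*}.$$
So $g\in\Sigma$.

\textbf{Step 2: passing to a unipotent subgroup.}
For small $t$, write the element from Step 1 as $\exp Y_t$, where $Y_t\in\mathfrak{sl}(2,\R)$ is small and non-zero. The trace condition gives $\det Y_t\ge0$. Let $Y$ be an accumulation point of $Y_t/\|Y_t\|$ as $t\to0$. Then $\det Y\ge0$, and $\exp(\R Y)\subseteq\Sigma$ because $\Sigma$ is a closed group. If $\det Y=0$, this subgroup is unipotent and we are done.

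If $\det Y>0$, then $Y$ is a non-zero multiple of $kO_{1/4}k^{-1}$ for some $k\in G$. Put $Y^{(n)}=M_n(\theta^*)YM_n(\theta^*)^{-1}$. Its norm is a fixed multiple of $\|M_n(\theta^*)k\|^2$, which is unbounded by Lemma \ref{lem:unbounded}. Its determinant is constant. So along a subsequence $Y^{(n)}/\|Y^{(n)}\|$ converges to a non-zero nilpotent matrix $Y'$.

The fibre $K_{\theta^*+n\alpha}$ is invariant under $\exp(\R Y^{(n)})$. Choose a point $z_n$ in it, and pass to a further subsequence with $(\theta^*+n\alpha,z_n)\to(\theta,z)$. Since $K$ is closed, $\exp(\R Y')z\subseteq K_\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
\textbf{Proof of Item (1).} Let $K$ be a minimal set of $F$. By Proposition \ref{prop:horo} and (H1), some fibre $K_\theta$ equals $G/\Gamma$. The same then holds over the dense orbit of $\theta$. As $K$ is closed, $K=\T\times G/\Gamma$.

\textbf{Proof of Item (2).} By Lemma \ref{lem:distal}, it is enough to show that two full orbits over the same $\theta$ cannot stay a definite distance apart. Suppose that they can. Then, for some $c>0$, the set
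$$K=\{(\theta,x,y):\ d(M_n(\theta)x,M_n(\theta)y)\ge c\ \text{ for all }n\in\Z\}$$
is non-empty. Here $d$ is a metric on $G/\Gamma$, and $M_{-n}(\theta)=M_n(\theta-n\alpha)^{-1}$. This set is compact and invariant.

Apply Proposition \ref{prop:horo} to the diagonal action on $W=G/\Gamma\times G/\Gamma$. By Lemma \ref{lem:graph}, some fibre $K_\theta$ contains the graph of a unipotent element $u$. Then $K_{\theta+n\alpha}$ contains the graph of $u_n=M_n(\theta)uM_n(\theta)^{-1}$. In other words,
$$d(x,u_nx)\ge c\qquad\text{for all }x\in G/\Gamma\text{ and all }n.$$
So $u_n$ stays away from $I$. Applying (H2) to an open set of diameter less than $c$ shows that $u_n$ also stays in a compact set.

Write $u=I\pm v(O_{1/4}v)^{T}$ with $v\in\R^2$. Since $M_n(\theta)$ has determinant one, $u_n=I\pm v_n(O_{1/4}v_n)^T$ with $v_n=M_n(\theta)v$. Thus $|v_n|^2=\|u_n-I\|$ is bounded away from $0$ and $\infty$. This contradicts Lemma \ref{lem:unbounded}. \qed

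\section{Applications}

\subsection{Forced H\'enon Maps}
The simplest case of Theorem \ref{thmC} is $w=1$. It concerns the volume-preserving diffeomorphism
$$T(\theta,x,y)=\big(\theta+\alpha,\ (E-2\lambda\cos2\pi\theta)\,x-x^2-y,\ x\big)$$
of $\T\times\R^2$, with $E$ as in \eqref{eq:E}.

\begin{Thm}\label{thm:henon}
Let $\alpha$ be irrational. The set $\Lambda$ of points with bounded full orbit is compact, and no two points with bounded forward orbits form a DC1 pair. For every $h<\log2$, we have $h_{top}(T|_\Lambda)>h$ when $\lambda$ is large enough.
\end{Thm}

\begin{proof}
Along a bounded full orbit, $x_n^2\le(A+2)\sup_k|x_k|$ for all $n$. Hence $\sup_k|x_k|\le A+2\le B$. So $\Lambda$ is compact and corresponds to the solutions of \eqref{eq:rec} with $w=1$. It contains the $\omega$-limit set of every bounded forward orbit. Now apply Theorem \ref{thmC} with Lemmas \ref{lem:distal} and \ref{lem:entropy}.
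\end{proof}

\subsection{Flows}
Consider the suspension flow of \eqref{eq:f} with constant roof $1$. Its time-one map preserves each level of the suspension and is conjugate to $f$ there. Points on different levels are not proximal. So there is a non-singular real-analytic flow on a closed four-manifold whose time-one map has positive entropy and no DC1 pair. Suspending \eqref{eq:F} instead gives a minimal volume-preserving flow with the same properties in dimension five.

\section{Comments and Questions}

\subsection{Conservative Systems}
All the examples above that have positive entropy contain uncountable DC2-scrambled sets, by \cite{Dow}. So DC2 cannot be improved to DC1 by assuming analyticity, even together with minimality and volume preservation. We have a conservative example on a closed manifold only in dimension at least four, since the map in Theorem \ref{thm:henon} acts on a non-compact space.

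\begin{Ques}
Does every volume-preserving real-analytic diffeomorphism of a closed three-manifold with positive topological entropy have a DC1 pair?
\end{Ques}

\subsection{The Coupling Constant}
Theorem \ref{thmC}(1) holds for every $\lambda>0$, but our proof of positive entropy needs $\lambda$ to be large. Lemma \ref{lem:riccati} gives exponential growth as soon as $\lambda>1$.

\begin{Ques}
Is $h_{top}(T|_\Lambda)>0$ for every $\lambda>1$?
\end{Ques}

\subsection{Entropy Forced by Topology}
The entropy of \eqref{eq:f} does not come from its action on homology, which has finite order. By Yomdin's theorem \cite{Yom}, exponential growth on homology forces positive entropy for $C^\infty$ maps. We do not know whether it also forces DC1.

\begin{Ques}
Suppose that a $C^\infty$ diffeomorphism of a closed manifold has an eigenvalue of modulus greater than one on real homology. Must it have a DC1 pair?
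\end{Ques}

\end{document}
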